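\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\too}{\twoheadrightarrow}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

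\title{Recognizing Toposes of Topological Monoid Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a topos with a countable site is the topos of continuous actions of a separable topological monoid. The criterion is a compactness property, `tightness', of a tower of supercompact objects, and it produces a Polish monoid. When covers amalgamate there is a canonical tower. It decides the question for monoids of every size, and its monoid is a complete Morita invariant. We then prove that the general criterion is optimal: the countable sites presenting toposes of Polish monoid actions form a complete $\Sigma^1_3$ set. For arbitrary topological monoids the corresponding set is $\Sigma^2_1$-hard, so it is not projective. Both lower bounds hold already for coherent toposes.
\end{abstract}

\tableofcontents

\section*{Introduction}

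In \cite{TTMA}, Rogers showed that the continuous actions of a topological monoid $M$ on discrete sets form a Grothendieck topos $\Cont(M)$. He asked which sites present toposes of this form, and which geometric theories they classify \cite[\S 5.4]{TTMA}. This recognition problem is the basic question of the `topological semi-Galois theory' proposed there.

For groups and countable sites, the answer is simple. A topos with a countable site is of the form $\Cont(G)$ exactly when it is atomic and two-valued, and one may then take for $G$ the automorphism group of a Fra\"iss\'e limit; see Caramello \cite{TGT}. For monoids, the corresponding necessary conditions are supercompact generation and the joint covering property. Under these, a Fra\"iss\'e construction still yields a point and embeds the topos in the actions of its endomorphism monoid \cite[Chapter 6]{Thesis}. However, the image consists of the \emph{uniformly} continuous actions, and for monoids these need not exhaust the continuous ones. Sufficient conditions for the two classes to agree have been given by Li \cite{Li} and by Di, Li and Liang \cite{DLL}.

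In this article we solve the recognition problem for countable sites and separable monoids. We give a necessary and sufficient condition in terms of the site, and we prove that no logically simpler condition exists: the problem is $\Sigma^1_3$-complete, whereas for groups it is arithmetical. For monoids of arbitrary size, we solve the problem under the amalgamation hypothesis of Fra\"iss\'e theory. We also show that without some such hypothesis, \emph{no condition on the site expressible in second-order arithmetic can be both necessary and sufficient}.

\subsection*{Overview}

In Section \ref{sec:towers}, we attach a Polish monoid $M_P$ to any `exhaustive' tower $P$ of supercompact objects. This material is essentially known, but we need it in a precise form.

In Section \ref{sec:tight}, we introduce tight towers. We show that a topos with a countable site is represented by a separable monoid if and only if it is supercompactly generated and has a tight tower (Theorem \ref{thm:char}). As an illustration, we identify the sheaves for the finite topology on normal varieties with the actions of the endomorphism monoid of a single ring (Example \ref{xmpl:varieties}).

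In Section \ref{sec:amalg}, we assume that covers amalgamate. We prove that if any topological monoid represents the topos, then so does the monoid of its Fra\"iss\'e tower. This reduces Morita equivalence to isomorphism of Polish monoids (Theorem \ref{thm:amalg}). In particular, we determine the countable regular theories classified by topological monoids (Corollary \ref{crly:regular}).

Section \ref{sec:trees} contains the main construction. From two analytic relations on Cantor space we build a coherent topos which is represented by a monoid of weight at most $\kappa$ exactly when an associated covering problem has a solution of size at most $\kappa$ (Theorem \ref{thm:trees}). In Section \ref{sec:complexity} we deduce the complexity results (Theorem \ref{thm:complexity}). For instance, there is a computable site whose topos is represented by a Polish monoid if and only if $0^\sharp$ exists. In Section \ref{sec:conclusion} we record what remains open.

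We work in ZFC, with Grothendieck toposes over $\Set$. Our references are \cite{Ele} for topos theory and \cite{Mos} for descriptive set theory. Monoids act on the \emph{left}; passing to opposite monoids recovers the convention of \cite{TTMA}.

\section{Towers of supercompact objects}
\label{sec:towers}

\subsection{Bases}

An action of a topological monoid $M$ on a set $X$ is continuous when each orbit map $m \mapsto mx$ is locally constant. If $x$ is an element of any $M$-set and its orbit map is locally constant, then $Mx$ is a continuous $M$-set, because right translations of $M$ are continuous. We say that $M$ \textbf{represents} a topos $\Ecal$ if $\Ecal \simeq \Cont(M)$.

An object of a topos is \textbf{supercompact} if every jointly epic family into it has an epic member. Quotients of supercompact objects are supercompact. We use the following facts from \cite[\S 1]{TTMA}. The category $\Cont(M)$ is a topos whose finite limits and colimits are computed on underlying sets. Its subobjects are the invariant subsets. Its supercompact objects are those of the form $Mx$, and they generate it.

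\begin{dfn}
A \textbf{cover} is an epimorphism of $\Ecal$ between supercompact objects. A \textbf{basis} of $\Ecal$ is a full generating subcategory $\Ccal$ of supercompact objects which has countably many morphisms and is closed, up to isomorphism, under supercompact subobjects. It has the \textbf{joint covering property} if it is non-empty and any two of its objects are covered by a third.
\end{dfn}

\begin{lemma}
\label{lem:basis}
A supercompactly generated topos with a countable site has a basis.
\end{lemma}
\begin{proof}
Write $\ell$ for the canonical functor from the site to the topos. Let $\Ccal$ consist of the supercompact subobjects of the objects $\ell(c)$. These generate, and are closed under supercompact subobjects. A subobject of $\ell(c)$ is a union of images of morphisms $\ell(f)$, so a supercompact one is a single such image. Thus $\Ccal$ has countably many objects.

Let $S \to T$ be a morphism of $\Ccal$, and fix epimorphisms $\ell(c) \too S$ and $\ell(d) \too T$. The pullback $\ell(c) \times_T \ell(d)$ is a union of images of maps $(\ell(f),\ell(g))$, for spans $c \leftarrow e \to d$ in the site. One of the resulting maps $\ell(e) \to S$ is epic, and that span determines $S \to T$. So the hom-sets are countable.
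\end{proof}

From now until the end of Section \ref{sec:amalg}, $\Ccal$ denotes a basis of a topos $\Ecal$.

\begin{lemma}
\label{lem:lift}
Let $(Y_i \to X)$ be jointly epic and let $S \to X$ have supercompact domain. Then there is a cover $T \too S$, with $T$ in $\Ccal$, such that $T \to X$ factors through some $Y_i$.
\end{lemma}
\begin{proof}
The maps from objects of $\Ccal$ to the pullbacks $S \times_X Y_i$ give a jointly epic family into $S$. One of its members is epic.
\end{proof}

In particular, every supercompact object is covered by an object of $\Ccal$.

\subsection{The monoid of a tower}

\begin{dfn}
A \textbf{tower} $P$ is a sequence of covers $P_0 \twoheadleftarrow P_1 \twoheadleftarrow \cdots$ in $\Ccal$. It is \textbf{exhaustive} if:
\begin{enumerate}[label=(E\arabic*)]
\item every object of $\Ccal$ is covered by some $P_n$;
\item for every cover $T \too P_n$, some transition map $P_m \too P_n$ factors through $T$.
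\end{enumerate}
\end{dfn}

\begin{lemma}
\label{lem:exist}
There is an exhaustive tower in $\Ccal$ if and only if $\Ccal$ has the joint covering property.
\end{lemma}
\begin{proof}
Necessity follows from (E1). For sufficiency, it is enough to arrange (E2) for $T$ in $\Ccal$, so there are countably many requirements. We schedule them so that each is treated at some stage. If $P_m$ is the last term constructed, we meet an instance of (E1) by taking a joint cover with $P_m$, and an instance of (E2) by applying Lemma \ref{lem:lift} to $P_m \to P_n$.
\end{proof}

For an exhaustive tower $P$, put
\[ p := \varinjlim_n \Hom(P_n,-) : \Ecal \to \Set, \qquad M_P := \End(p). \]
Let $u_n \in p(P_n)$ be the class of the identity. For a morphism $\xi$ we abbreviate $p(\xi)(x)$ to $\xi x$. For $f,g \in M_P$ we write $f \equiv_n g$ when $fu_n = gu_n$. An element $x$ of an $M_P$-set has \textbf{level at most $n$} if $f \equiv_n g$ implies $fx = gx$.

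The next result is a countable form of the embedding theorems of Barr \cite{Barr} and Makkai \cite{Mak}; compare also \cite[Proposition 3.16]{TTMA} and \cite[Chapter 6]{Thesis}.

\begin{prop}
\label{prop:embed}
Let $P$ be an exhaustive tower.
\begin{enumerate}
\item The functor $p$ is conservative and preserves finite limits and all colimits.
\item The map $f \mapsto (fu_n)_n$ identifies $M_P$ with $\varprojlim_n p(P_n)$. The limit topology makes $M_P$ a Polish monoid, and $M_P\,u_n = p(P_n)$.
\item The functor $p$ identifies $\Ecal$ with the full subcategory of $\Cont(M_P)$ on those $M_P$-sets in which every element has finite level.
\end{enumerate}
\end{prop}
\begin{proof}
(1) As a filtered colimit of representables, $p$ preserves finite limits. By Lemma \ref{lem:lift} and (E2) it preserves jointly epic families, so it is an inverse image functor. If $U$ is a proper subobject of $X$, then by (E1) some $P_n \to X$ does not factor through $U$. The transition maps are epic, so this gives an element of $p(X) \setminus p(U)$. Hence $p$ is conservative.

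(2) The identification is the Yoneda lemma. The sets $p(P_n)$ are countable and the maps between them are surjective, so the limit is Polish and its projections are surjective. Every element of $p(X)$ has the form $\xi u_m$, and so has finite level. Thus the topology is that of pointwise convergence on the sets $p(X)$, which makes composition continuous.

(3) By (2), the orbit of $\xi u_n$ is the value of $p$ on the image of $\xi$. Taking unions, every invariant subset of $p(X)$ comes from a subobject of $X$, which is unique by (1). Applying this to graphs of equivariant maps shows that $p$ is full and faithful as a functor to $M_P$-sets. Finally, $p(P_n) \cong M_P/{\equiv_n}$. So an $M_P$-set whose elements have finite level is a quotient of some $p(\coprod_i P_{n_i})$ by an invariant equivalence relation. That relation comes from an equivalence relation in $\Ecal$, and $p$ preserves its quotient.
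\end{proof}

In particular, $x \in p(X)$ has level at most $n$ exactly when it is represented by a morphism $P_n \to X$. We write $\tp(x)$ for the supercompact subobject of $X$ corresponding to $M_P\,x$ and call it the \textbf{type} of $x$. We call $x$ \textbf{generic} if $\tp(x) = X$.

\section{Tight towers}
\label{sec:tight}

\subsection{Bars}

Fix an exhaustive tower $P$. The sets $p(P_k)$ form a tree whose branches are the elements of $M_P$. We call $s \in p(P_k)$ a \textbf{node} of \textbf{height} $k$, and put $[s] := \{f \in M_P \mid fu_k = s\}$. A \textbf{bar} is a set of nodes meeting every branch. An element $x$ of an $M_P$-set is \textbf{constant over} $s$ if $fx = gx$ for all $f,g \in [s]$.

\begin{dfn}
A finite set $\Phi$ of nodes \textbf{controls} $P$ if there is an $N$ such that, for all $X$ in $\Ecal$, every $x \in p(X)$ which is constant over each node of $\Phi$ has level at most $N$. A tower is \textbf{tight} if it is exhaustive and every bar has a finite subset which controls it.
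\end{dfn}

We always take $N$ to be at least the height of every node of $\Phi$. For $n \geq N$, let $\sim_{\Phi,n}$ be the equivalence relation on $p(P_n)$ generated by the pairs $(ha,hb)$, where $h \in M_P$ and $a,b \in p(P_n)$ lie over the same node of $\Phi$.

\begin{lemma}
\label{lem:control}
The set $\Phi$ controls $P$ with bound $N$ if and only if, for every $n \geq N$, any two elements of $p(P_n)$ with the same image in $p(P_N)$ are related by $\sim_{\Phi,n}$.
\end{lemma}
\begin{proof}
The quotient $p(P_n)/{\sim_{\Phi,n}}$ comes from $\Ecal$ by Proposition \ref{prop:embed}, and the class of $u_n$ in it is constant over each node of $\Phi$. The stated condition says that this class has level at most $N$, so the condition is necessary. Conversely, suppose $x = \xi u_n$, with $n \geq N$, is constant over each node of $\Phi$. Then $\xi$ identifies the pairs generating $\sim_{\Phi,n}$. Under the stated condition, it therefore identifies $fu_n$ and $gu_n$ whenever $f \equiv_N g$.
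\end{proof}

\begin{rmk}
\label{rmk:arith}
If $a,b$ are represented by $\alpha,\beta : P_m \to P_n$, then the pairs $(ha,hb)$ are those represented by $(\alpha\gamma,\beta\gamma)$ for morphisms $\gamma : P_l \to P_m$. So control is expressed by finite zigzags of morphisms in $\Ccal$. Tightness is thus a property of a diagram in $\Ccal$, which can be stated without mentioning a monoid or an action.
\end{rmk}

\subsection{The characterization}

Tightness only constrains elements which already have finite level. The content of the next result is that, by completeness of $M_P$, it constrains all continuous actions. It may be compared with Atsuji's description of the metric spaces on which continuity implies uniform continuity \cite{Ats}.

\begin{prop}
\label{prop:tight}
For an exhaustive tower $P$, the functor $p : \Ecal \to \Cont(M_P)$ is an equivalence if and only if $P$ is tight.
\end{prop}
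\begin{proof}
Suppose $P$ is not tight. Enumerate a bar with no controlling subset as $s_0,s_1,\dotsc$, allowing repetitions. We may choose elements
\begin{equation}
\label{eq:escape}
x_i \in p(X_i) \text{ which are constant over } s_0,\dotsc,s_i \text{ but not of level at most } i.
\end{equation}
Let $x := (x_i)_i \in \prod_i p(X_i)$. On the open set $[s_j]$, the functions $f \mapsto fx_i$ with $i \geq j$ are constant, and the finitely many others are locally constant. These open sets cover $M_P$, so $M_P\,x$ is a continuous $M_P$-set. Since $x$ has no finite level, $p$ is not an equivalence.

Now suppose $P$ is tight, and that an element $x$ of a continuous $M_P$-set has no finite level. Call a pair $(f,g)$ \emph{separated} if $fx \neq gx$. For each $k$, the nodes of height at least $k$ over which $x$ is constant form a bar. Choose a controlling subset $\Phi_k$ of it with bound $N_k$, arranging that $k \leq N_k \leq N_{k+1}$.

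We claim that if $(f,g)$ is separated and $f \equiv_{N_k} g$, then for every $n \geq N_k$ there is a separated pair $(f',g')$ with $f' \equiv_n g'$ and $f' \equiv_k f$. By Lemma \ref{lem:control}, $fu_n$ and $gu_n$ are joined by a chain of pairs $(h_ja_j,h_jb_j)$, $1 \leq j \leq r$, where $a_j$ and $b_j$ lie over a node $t_j \in \Phi_k$. Choose $\alpha_j,\beta_j \in M_P$ with $\alpha_ju_n = a_j$ and $\beta_ju_n = b_j$. Then
\[ f \equiv_n h_1\alpha_1, \quad h_1\beta_1 \equiv_n h_2\alpha_2, \quad \dotsc, \quad h_r\beta_r \equiv_n g. \]
Both $\alpha_j$ and $\beta_j$ lie in $[t_j]$. Hence $h_j\alpha_jx = h_j\beta_jx$, so one of the displayed pairs is separated. Also $h_j\alpha_j \equiv_k h_j\beta_j$, since $t_j$ has height at least $k$, so all the displayed elements are $\equiv_k f$. This proves the claim.

As $x$ has no finite level, there is a separated pair with $f_0 \equiv_{N_0} g_0$. The claim now gives separated pairs $(f_k,g_k)$ with $f_k \equiv_{N_k} g_k$ and $f_{k+1} \equiv_k f_k$. The sequences $(f_k)$ and $(g_k)$ converge to the same element of $M_P$, near which the orbit map of $x$ is not constant. This is a contradiction, so $p$ is an equivalence by Proposition \ref{prop:embed}.
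\end{proof}

\begin{thm}
\label{thm:char}
For a topos $\Ecal$ with a countable site, the following are equivalent:
\begin{enumerate}
\item $\Ecal$ is represented by a separable topological monoid;
\item $\Ecal$ is represented by a Polish monoid;
\item $\Ecal$ is supercompactly generated, and some (equivalently, every) basis contains a tight tower.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{prop:tight} gives ($3 \Rightarrow 2$), and ($2 \Rightarrow 1$) is immediate.

($1 \Rightarrow 3$) Let $\Ecal = \Cont(M)$ with $M$ separable, and let $\Ccal$ be any basis; one exists by Lemma \ref{lem:basis}. A locally constant function on $M$ has countable image, so the objects of $\Ccal$ are countable sets. For an element $x$ of a continuous $M$-set, put $r_x := \{(m,m') \mid mx = m'x\}$. These relations are closed under binary intersection. Each contains some $r_s$ with $s$ an element of an object of $\Ccal$, and there are only countably many such $s$. So we may choose such elements $s_0,s_1,\dotsc$ with the $r_{s_n}$ decreasing and every $r_x$ containing one of them.

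Put $P_n := Ms_n$, with transition maps $s_{n+1} \mapsto s_n$. This is a tower in $\Ccal$, and $\Hom(P_n,X) = \{x \in X \mid r_{s_n} \subseteq r_x\}$. Hence $P$ is exhaustive, $p$ is the forgetful functor, and $u_n = s_n$. The natural homomorphism $M \to M_P$ is continuous, and it has dense image because $Ms_n = P_n$.

Let $x$ be an element of a continuous $M_P$-set. Restricting the action to $M$, we find $n$ with $r_{s_n} \subseteq r_x$. Given $f \equiv_n g$ in $M_P$, density provides $m,m' \in M$ which agree with $f,g$ respectively on both $s_n$ and $x$. Then $fx = mx = m'x = gx$. So every such $x$ has finite level, and $P$ is tight by Proposition \ref{prop:tight}.
\end{proof}

\subsection{An example from geometry}

Every bar contains some $u_l$. So an exhaustive tower is tight whenever it has the following Galois property: for each $l$, an element of $p(X)$ fixed by the stabilizer of $u_l$ has level at most $l$.

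\begin{xmpl}
\label{xmpl:varieties}
Let $k$ be a countable algebraically closed field of characteristic zero. Let $\Ecal$ be the topos of sheaves on normal irreducible affine $k$-varieties, a sieve being covering when it contains a finite surjection. Let $A$ be the integral closure of $k[t_1,t_2,\dotsc]$ in an algebraic closure of its fraction field. We claim that
\[ \Ecal \simeq \Cont(\End_k(A)), \]
where the monoid of algebra endomorphisms carries the pointwise topology. This is a biregular counterpart of the description of dominant sheaves by automorphisms of a field \cite[Lemma 1.1]{JR}. Rings such as $A$ occur as points of the finite topology in \cite{GK}.

Every finite surjection onto $S$ is dominated by the normalization $T$ of $S$ in a finite Galois extension, with group $G$. Two maps from a variety to $T$ which agree over $S$ differ by an element of $G$. So the sheaf condition reads $X(S) = X(T)^G$. The representables are therefore sheaves, and they are supercompact.

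Write $A$ as an increasing union of normal rings $A_n$, with $A_n$ finite over $k[t_1,\dotsc,t_n]$, and put $P_n := \Spec A_n$. Suppose $R \subseteq A$ is normal and finite over $k[t_1,\dotsc,t_d]$. Whenever $R \subseteq A_n$, the ring $A_n$ is finite over the polynomial ring $R[t_{d+1},\dotsc,t_n]$. So $P_n \to \Spec R$ is a finite surjection followed by a split epimorphism, and hence a cover. Thus $P$ is a tower, and each map $X(\Spec R) \to p(X)$ is injective. Noether normalization gives (E1), and (E2) holds because every domain finite over $A_n$ embeds in $A$ over $A_n$. We have $p(P_n) = \Hom_k(A_n,A)$, so $M_P = \End_k(A)$.

Let $x \in p(X)$ be fixed by all endomorphisms fixing $A_l$, and let $A'$ be the integral closure of $A_l$ in $A$. The map $A'[t_{l+1},\dotsc] \to A'$ killing the variables extends to a retraction $e : A \to A'$, since $A'$ is integrally closed with algebraically closed fraction field. As $x = ex$, the element $x$ comes from $X(\Spec R)$, for $R$ the normalization of $A_l$ in a finite Galois extension. Elements of the Galois group extend to endomorphisms of $A$, so they fix $x$. Therefore $x$ descends to $P_l$, and $P$ is tight.
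\end{xmpl}

\section{Amalgamation and Morita equivalence}
\label{sec:amalg}

\subsection{The canonical tower}

We call $\Ccal$ an \textbf{amalgamation basis} if it has the joint covering property and any two covers in $\Ccal$ with the same codomain complete to a commutative square of covers. A \textbf{Fra\"iss\'e tower} is an exhaustive tower for which the map $P_m \to T$ in (E2) can always be chosen to be a cover. These are instances of the Fra\"iss\'e sequences of Kubi\'s \cite{Kub}.

An amalgamation basis contains a Fra\"iss\'e tower: in the proof of Lemma \ref{lem:exist}, use amalgamation in place of Lemma \ref{lem:lift}. Moreover, any two Fra\"iss\'e towers $P,Q$ in $\Ecal$, even from different bases, are isomorphic as pro-objects. Indeed, starting from a cover $Q_{m_0} \too P_0$, the defining property supplies covers $P_{n_1} \too Q_{m_0}$, $Q_{m_1} \too P_{n_1}, \dotsc$ whose consecutive composites are transition maps. So the Polish monoid $M_P$ depends only on $\Ecal$, up to isomorphism. We call it the \textbf{canonical monoid} of $\Ecal$.

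\begin{lemma}
\label{lem:generic}
Let $P$ be a Fra\"iss\'e tower in an amalgamation basis $\Ccal$.
\begin{enumerate}
\item If $T \too S$ is a cover with $S$ in $\Ccal$, then every generic element of $p(S)$ lifts to a generic element of $p(T)$.
\item Let $T_n \subseteq P_n$ be supercompact subobjects, each the image of the next. Then some branch $(t_n)$ has $\tp(t_n) = T_n$ for all $n$.
\item Let $\xi : P_n \to X$, and suppose $\xi u_n$ is constant over a node $s$ of height $l \leq n$. If $D \subseteq P_n \times_{P_l} P_n$ is supercompact with image $\tp(s)$ in $P_l$, then $\xi$ coequalizes the projections $D \rightrightarrows P_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $T$ is in $\Ccal$. A generic element of $p(S)$ is represented by a cover $P_n \too S$. Amalgamate to get covers $U \too P_n$ and $U \too T$, and choose a cover $P_m \too U$ over $P_n$. Then $P_m \too T$ represents the required lift.

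(2) By (E1), $p(T_0)$ has a generic element. Now apply (1) repeatedly.

(3) By (1), $p(D)$ has a generic element $(a,b)$ lying over $s$. Since $\xi a = \xi b$, the equalizer of the two maps $D \to X$ is all of $D$.
\end{proof}

Note that there is no restriction on the size of the monoid in the first condition below.

\begin{thm}
\label{thm:amalg}
Let $\Ecal$ have an amalgamation basis, with Fra\"iss\'e tower $P$. The following are equivalent:
\begin{enumerate}
\item $\Ecal$ is represented by some topological monoid;
\item $P$ is tight;
\item $\Ecal$ is represented by its canonical monoid.
\end{enumerate}
Two toposes satisfying these conditions are equivalent if and only if their canonical monoids are isomorphic as topological monoids.
\end{thm}
\begin{proof}
Given Proposition \ref{prop:tight} and the uniqueness of Fra\"iss\'e towers, only ($1 \Rightarrow 2$) remains. Let $\Ecal = \Cont(M)$ and suppose $P$ is not tight. Choose $s_j$ and $x_i$ as in \eqref{eq:escape}. We saw there that $h \mapsto (hx_i)_i$ is locally constant on $M_P$. So there is a $k$ such that
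\begin{equation}
\label{eq:stab}
hx_i = x_i \text{ for all } i, \text{ whenever } hu_k = u_k.
\end{equation}
Write $x_i = \xi_iu_{n_i}$ with $n_i \geq k$. Each $P_n$ is an $M$-set. Choose compatible elements $v_n \in P_n$ such that $v_k$ generates $P_k$, and put $y_i := \xi_i(v_{n_i})$ and $y := (y_i)_i \in \prod_i X_i$, the product being taken in $M$-sets.

We first show that the orbit map of $y$ is locally constant. Fix $m \in M$. By Lemma \ref{lem:generic}(2), the subobjects $Mmv_n \subseteq P_n$ are the types along some branch. That branch contains a node $s_j$, of height $l$ say. Suppose $m'v_l = mv_l$, let $i \geq j$, and take $n \geq \max(n_i,l)$. The $M$-set generated by $(mv_n,m'v_n)$ is a supercompact subobject of $P_n \times_{P_l} P_n$ with image $\tp(s_j)$. So $my_i = m'y_i$ by Lemma \ref{lem:generic}(3). Only finitely many coordinates remain, so the orbit map is constant near $m$.

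Thus $Y := My$ is an object of $\Ecal$, with projections $\pi_i : Y \to X_i$. Any element of a continuous $M$-set is the image of a generator of some object of $\Ccal$. Applying this to finite products, we find objects $S_n = Mw_n$ of $\Ccal$, for $n \geq k$, and morphisms
\[ S_{n+1} \too S_n, \qquad \rho_n : S_n \to P_n, \qquad \eta : S_k \to Y, \]
given by $w_{n+1} \mapsto w_n$, $w_n \mapsto v_n$ and $w_k \mapsto y$. Evaluating at generators shows that the $\rho_n$ commute with the transition maps, and that $\xi_i\rho_{n_i}$ is the composite of $S_{n_i} \too S_k$ with $\pi_i\eta$.

Since $\rho_k$ is a cover, Lemma \ref{lem:generic}(1) gives compatible generic elements $w'_n \in p(S_n)$ with $\rho_kw'_k = u_k$. Define $h \in M_P$ by $hu_n = \rho_nw'_n$. By \eqref{eq:stab},
\[ x_i = hx_i = \xi_i\rho_{n_i}w'_{n_i} = \pi_i\eta w'_k. \]
So the levels of the $x_i$ are bounded by the level of $w'_k$, contradicting \eqref{eq:escape}.
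\end{proof}

\subsection{Some classes of theories}

The two arguments in the next proof have analogues for transformation monoids, in \cite{DLL} and \cite{BOP} respectively.

\begin{prop}
\label{prop:suff}
The Fra\"iss\'e tower of an amalgamation basis $\Ccal$ is tight in either of the following cases:
\begin{enumerate}[label=(\alph*)]
\item for every cover $T \too S$ in $\Ccal$, the object $T \times_S T$ is a union of supercompact subobjects covering $S$;
\item every object of $\Ccal$ has only finitely many supercompact subobjects.
\end{enumerate}
\end{prop}
\begin{proof}
(a) A bar contains some $u_l$. If $\xi u_n$ is constant over $u_l$, then $\xi$ coequalizes the kernel pair of $P_n \too P_l$ by Lemma \ref{lem:generic}(3), so it factors through $P_l$. Thus $\{u_l\}$ controls $P$.

(b) The supercompact subobjects of the $P_n$ form a tree with finite levels, and by Lemma \ref{lem:lift} each of them lies on a branch. Fix a bar. By Lemma \ref{lem:generic}(2) and K\"onig's lemma, it has a finite subset $\Phi$ whose types meet every branch of this tree. Let $N$ bound the heights in $\Phi$. For $n \geq N$, every supercompact subobject of $P_n \times_{P_N} P_n$ then maps onto the type of some node of $\Phi$. As in (a), it follows that $\Phi$ controls $P$ with bound $N$.
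\end{proof}

Case (a) includes two-valued atomic toposes. Case (b) includes the topos of sheaves on finite rooted Kripke frames, whose representation by a monoid is the subject of Ye's paper \cite{Ye}. For regular theories we obtain an analogue of the theorem of Coquand and Ahlbrandt--Ziegler \cite{AZ}.

\begin{crly}
\label{crly:regular}
The classifying topos of a regular theory in a countable signature is represented by a topological monoid if and only if the theory proves every regular sentence. Two such theories are Morita equivalent if and only if their canonical monoids are isomorphic.
\end{crly}
\begin{proof}
The syntactic category is a basis, since representables for the regular topology are supercompact and closed under images. Its covers are the regular epimorphisms. The condition says that every object covers the terminal object. This is necessary because $\Cont(M)$ is two-valued. If it holds, then products give joint covers, pullbacks give amalgamation, and Proposition \ref{prop:suff}(a) applies.
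\end{proof}

\begin{xmpl}
\label{xmpl:baire}
Amalgamation does not imply tightness. Let $M := \{1\} \sqcup \omega^\omega$, with $my = y$ for all $m \in M$ and $y \in \omega^\omega$. Truncation gives quotient $M$-sets $P_n := \{1\} \sqcup \omega^n$. Let $\Ecal$ be the topos of those $M$-sets which are unions of quotients of the $P_n$. The $P_n$ and the terminal object form an amalgamation basis, in which there is at most one cover between any two objects. The tower $P$ is Fra\"iss\'e, and $M_P = M$. Truncating each $y$ to length $y(0)+1$ gives a continuous quotient of $M$ whose generator has no finite level. By Theorem \ref{thm:amalg}, no topological monoid represents $\Ecal$.
\end{xmpl}

\begin{rmk}
By Proposition \ref{prop:embed}, an exhaustive tower exhibits $\Ecal$ as a hyperconnected quotient of the topos of all $M_P$-sets. It is asserted in \cite[Theorem 3.20]{TTMA} that every such quotient is represented by a topological monoid, and the sufficient conditions of \cite[Chapter 6]{Thesis} rest on this. Example \ref{xmpl:baire} shows that a further hypothesis is needed. The difficulty is in the last paragraph of the proof of \cite[Proposition 3.19]{TTMA}, where the basic congruence found near an element of the monoid may depend on that element. We use neither statement.
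\end{rmk}

\section{Toposes of weighted trees}
\label{sec:trees}

Theorem \ref{thm:char} quantifies over towers, bars and branches. To show that none of these quantifiers can be removed, we encode covering problems in toposes. Throughout this section, $W$ and $\Gamma$ are analytic subsets of $2^\omega \times 2^\omega$.

\begin{dfn}
A \textbf{solution} for $(W,\Gamma)$ is a set $N \subseteq 2^\omega$ such that $N \times N \subseteq \Gamma$, and such that for every $a \in 2^\omega$ there is $b \in N$ with $(b,a) \in W$.
\end{dfn}

We shall build a topos in which every point determines a tree. Each $a \in 2^\omega$ gives rise to a continuous action lying outside the topos, unless the tree has a branch at which leaves marked by initial segments of $a$ accumulate. Such a branch is forced to carry a witness that $a$ is covered. This use of accumulation was suggested by the complexity of tallness for $F_\sigma$ ideals \cite{GH}.

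Fix a set $T_W \subseteq \bigcup_k 2^k \times 2^k \times \omega^k$, non-empty and closed under initial segments, with
\[ W = \{(b,a) \mid \exists c \in \omega^\omega \ \forall k \ (b\res k, a\res k, c\res k) \in T_W\}. \]
Fix $T_\Gamma$ for $\Gamma$ in the same way. We add to $T_\Gamma$ all triples $(\beta,\beta',\tau)$ of length $k \geq 1$ with $\tau(0) \geq k$. This creates no new infinite branches.

\subsection{Legal trees}

In a rooted tree, $|s| \in \omega$ denotes the depth of a vertex $s$, and $s\res k$ is its ancestor at depth $\min(k,|s|)$. A \emph{subtree} is a non-empty set of vertices closed under ancestors. The \emph{wedge} of a family of trees is obtained by identifying their roots.

In a \textbf{marked tree}, some leaves other than the root carry a mark. The mark of a leaf of depth $d$ is a word in $2^d$. Two vertices are \textbf{alike} if they have the same depth and either carry the same mark or are both unmarked. A \textbf{fork} is a pair $\varphi = (l,l')$ of marked leaves with $|l| < |l'|$ and $l\res 1 = l'\res 1$. Its \emph{top} is $l\res 1$, its \emph{meet} is the deepest common ancestor of $l$ and $l'$, its \emph{mark} is that of $l$, and its \emph{length} is $|l|$. A \textbf{weighted tree} is a marked tree with a number $w(\varphi,\psi) \in \omega$ for each ordered pair of forks.

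\begin{dfn}
A weighted tree is \textbf{legal} if one can choose $b_t \in 2^\omega$ and $z_{t,t'} \in \omega^\omega$ for vertices $t,t'$ of depth $1$, and $c_s \in \omega$ for vertices $s$ other than the root, so that the following hold. We write $c[s] := (c_{s\res 1},\dotsc,c_s) \in \omega^{|s|}$.
\begin{enumerate}[label=(L\arabic*)]
\item If a fork $\varphi$ has top $t$, mark $\sigma$ and meet $s$ of depth $k$, then $(b_t\res k,\sigma\res k,c[s]) \in T_W$, and the entries of $c[s]$ are at most $w(\varphi,\varphi)$.
\item If forks $\varphi,\psi$ have tops $t,t'$, and $k$ is the smaller of their lengths, then $(b_t\res k, b_{t'}\res k, z_{t,t'}\res k) \in T_\Gamma$, and the entries of $z_{t,t'}\res k$ are at most $w(\varphi,\psi)$.
\end{enumerate}
The witnesses $b,z,c$ are not part of the structure.
\end{dfn}

\begin{lemma}
\label{lem:legal}
\leavevmode
\begin{enumerate}
\item Legality is preserved by passing to subtrees and by increasing weights.
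\item A weighted tree is legal if all its finite subtrees are.
\item The wedge of a legal tree with any family of finite legal trees has a legal weighting extending the given ones.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear. For (2), regard the $c_s$ and the entries of the $b_t$ and $z_{t,t'}$ as variables. Each instance of (L1) or (L2) involves finitely many variables, and confines each of them to a finite set. Finitely many instances concern a single finite subtree, so they can be satisfied together. Tychonoff's theorem gives the result.

For (3), keep the given witnesses. If $t$ and $t'$ lie in different summands, one of those summands is finite, with depths bounded by $d$ say. Let $z_{t,t'}$ be constantly $d$, and give weight $d$ to the pairs of forks with tops $t,t'$. The triples added to $T_\Gamma$ ensure (L2).
\end{proof}

A \textbf{morphism} of weighted trees is a map $h$ on vertices with the three properties below. We say that $s$ \emph{survives} if $|h(s)| = |s|$.
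\begin{itemize}
\item We have $h(s\res k) = h(s)\res k$ for all $s$ and $k$. In particular, $|h(s)| \leq |s|$.
\item Each surviving vertex is alike to its image.
\item If the leaves of two forks $\varphi,\psi$ all survive, then $w(h\varphi,h\psi) \geq w(\varphi,\psi)$.
\end{itemize}
Morphisms are closed under composition. If $s$ does not survive, then $h(s)$ is the image of a surviving proper ancestor of $s$, so it is unmarked. Hence \emph{if $h(s)$ is marked, then $s$ carries the same mark}. For a subtree $F$, the map $e_F$ sending each vertex to its deepest ancestor in $F$ is a morphism retracting the tree onto $F$.

\subsection{The topos}

Let $\Kcal$ be a countable category equivalent to the category of finite legal trees. For a tree $K$, put $K^+ := K \sqcup \{\infty\}$, with $\infty\res k := \infty$. Let $\Dcal$ have the same objects as $\Kcal$. A morphism $K \to K'$ of $\Dcal$ is a pair $(h,y)$, with $h : K \to K'$ in $\Kcal$ and $y \in K'^+$. We compose these as functions $K^+ \to K'^+$, where $(h,y)$ extends $h$ by $\infty \mapsto y$.

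For a functor $X : \Dcal \to \Set$, we say that $x \in X(K)$ has \textbf{level at most $n$} if
\[ (h,y)x = (h,y\res n)x \quad \text{for all } (h,y) \text{ with domain } K. \]
This property passes to the images of $x$ under morphisms of $\Dcal$.

\begin{dfn}
We write $\Ecal_{W,\Gamma}$ for the full subcategory of $[\Dcal,\Set]$ on the functors whose elements all have finite level. (It depends on the choice of $T_W$ and $T_\Gamma$.)
\end{dfn}

Let $G_{K,n}$ be the quotient of $\Dcal(K,-)$ which identifies $(h,y)$ with $(h,y\res n)$. Thus
\[ G_{K,n}(K') = \Kcal(K,K') \times \{y \in K'^+ \mid y\res n = y\}, \]
and morphisms $G_{K,n} \to X$ correspond to elements of $X(K)$ of level at most $n$.

Recall that a \textbf{principal site} is a small category with a stable class $\Tcal$ of morphisms \cite[Definition 1.15]{TTMA}, a sieve being covering when it contains a member of $\Tcal$. Its topos of sheaves is supercompactly generated \cite{SGT}.

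\begin{prop}
\label{prop:topos}
The category $\Ecal_{W,\Gamma}$ is a coherent, supercompactly generated topos with an exhaustive tower. It has a countable principal site which is computable, uniformly, from $T_W$ and $T_\Gamma$.
\end{prop}
\begin{proof}
The category is closed in $[\Dcal,\Set]$ under finite products, subobjects, coproducts and quotients, and it is generated by the $G_{K,n}$. So it is a topos, by Giraud's theorem. Its supercompact objects are the functors generated by one element. By the Comparison Lemma, the $G_{K,n}$ form a principal site for it, with $\Tcal$ the class of epimorphisms.

A morphism $G_{K,n} \to G_{K',n'}$ is an element $(h,y) \in G_{K',n'}(K)$ such that $y \neq \infty$ or $n' \leq n$. It is epic exactly when $y = \infty$ and $h$ has a left inverse. Legality of a finite tree is decidable from $T_W$ and $T_\Gamma$, because the weights bound the search for witnesses. This proves computability. By Lemma \ref{lem:legal}(3), any two objects $K,K'$ are subtrees, and hence retracts, of a third $K''$. Then $G_{K'',\max(n,n')}$ covers both $G_{K,n}$ and $G_{K',n'}$, so Lemma \ref{lem:exist} applies.

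For coherence, it suffices to show that every subobject $U$ of a finite product of the $G_{K,n}$ is finitely generated. These subobjects will then form a generating family of compact objects closed under finite limits. An element of the product involves a bounded number of vertices, of bounded depth. It therefore comes from the subtree $F$ which they span, and $F$ has bounded size. Since $F$ is a retract, the element lies in $U$ if and only if the corresponding element over $F$ does. Ignoring weights, there are finitely many possibilities for $F$ and the element. For each, the legal weightings which put the element in $U$ have finitely many minimal members, by Dickson's lemma. Increasing weights is a morphism, so these finitely many elements generate $U$.
\end{proof}

For any tree $B$, put $B_n := \{y \in B^+ \mid y\res n = y\}$ and $\hat{B} := \varprojlim_n B_n$, a limit of discrete spaces. The points of $\hat{B}$ are $\infty$, the vertices of $B$ and the infinite branches of $B$. Those of the first two kinds are isolated.

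\subsection{From solutions to monoids}

Let $N$ be a solution with $|N| \leq \kappa$, where $\kappa$ is infinite. For $b \in N$, start with the tree of pairs $(\sigma,\tau)$ such that $(b\res|\sigma|,\sigma,\tau) \in T_W$. To each vertex $(\sigma,\tau)$ other than the root, and for each binary word $\sigma'$ properly extending $\sigma$, attach a new path ending in a leaf of depth $|\sigma'|$ with mark $\sigma'$. Call the result $B^b$.

Take the wedge of $\aleph_0$ copies of $B^b$ for every $b \in N$. Put $b_t := b$ for $t$ in a copy of $B^b$. Let $c_{(\sigma,\tau)}$ be the last entry of $\tau$, let $c$ vanish on the attached paths, and let $z_{t,t'}$ witness that $(b_t,b_{t'}) \in \Gamma$. The meet of a fork is a vertex $(\sigma,\tau)$, and the mark of the fork extends $\sigma$. So sufficiently large weights make the wedge legal. Using Lemma \ref{lem:legal}(3), we wedge on a copy of every object of $\Kcal$. This gives a legal tree $B$ with $|B| \leq \kappa$.

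Let $M := \End(B) \times \hat{B}$. We compose the pairs $(h,y)$ as self-maps of $\hat{B}$, acting by $h$ on vertices and branches and sending $\infty$ to $y$. We give $\End(B)$ the pointwise topology and $M$ the product topology. This is the topology of pointwise convergence for the action on $\coprod_n B_n$, so $M$ is a topological monoid of weight at most $\kappa$. The idempotents $\varepsilon_F := (e_F,\infty)$ converge to $1$ as $F$ ranges over the finite subtrees of $B$.

\begin{lemma}
\label{lem:uniform}
For every element $x$ of a continuous $M$-set, there are a finite subtree $F$ and a number $n$ such that $(h,y)x = (he_F,y\res n)x$ for all $(h,y) \in M$.
\end{lemma}
\begin{proof}
Choose $F$ with $\varepsilon_Fx = x$. Then $(h,y)x = (he_F,y)x$ for all $(h,y)$.

Let $a \in 2^\omega$. Choose $b \in N$ with $(b,a) \in W$, and a copy of $B^b$ meeting $F$ only in the root. This copy has an infinite branch $y_a$ with vertices of the form $(a\res k,c\res k)$. By continuity, there is $k_a \geq 1$ such that $(\id,y)x$ takes a single value on all $y$ with $y\res k_a = y_a\res k_a$. By compactness, there is a finite set $E \subseteq 2^\omega$ such that every element of $2^\omega$ extends $a\res k_a$ for some $a \in E$. Let $n := \max_{a \in E} k_a$.

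Write $s^-$ for the parent of $s$, and let $s'$ be any vertex of $B$ of depth greater than $n$. We claim that, for some $a \in E$, there is a proper descendant $s$ of $y_a\res k_a$ which is alike to $s'$. If $s'$ is unmarked, take $s := y_a\res|s'|$ for any $a \in E$. If $s'$ is marked, its mark properly extends $a\res k_a$ for some $a \in E$, and we take the leaf of the corresponding path attached to $y_a\res k_a$. In both cases,
\begin{equation}
\label{eq:step}
(\id,s)x = (\id,s^-)x.
\end{equation}

Let $F'$ be the union of $F$ and the path from the root to $s$. This path meets $F$ only in the root, so every fork of $F'$ lies in $F$. Hence, for any $h \in \End(B)$, there is a morphism $F' \to B$ which agrees with $h$ on $F$ and sends $s\res k$ to $s'\res k$. Precomposing with $e_{F'}$ gives $h' \in \End(B)$ with $h'e_F = he_F$. Applying $(h',\infty)$ to \eqref{eq:step}, we obtain $(h,s')x = (h,s'^-)x$.

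By induction, $(h,y)x = (h,y\res n)x$ for all vertices $y$. This extends to infinite branches by continuity, and it is trivial for $y = \infty$.
\end{proof}

The passage between actions and functors in the next proof uses finite retractions, as in \cite{Li,DLL}.

\begin{prop}
\label{prop:forward}
The monoid $M$ represents $\Ecal_{W,\Gamma}$.
\end{prop}
\begin{proof}
Every finite legal tree is isomorphic to a subtree of $B$, so we may take the objects of $\Dcal$ to be the finite subtrees of $B$. Restriction identifies $\varepsilon_{F'}M\varepsilon_F$ with $\Dcal(F,F')$, compatibly with composition. A continuous $M$-set $Y$ therefore gives a functor $F \mapsto \varepsilon_FY$. It lies in $\Ecal_{W,\Gamma}$ by Lemma \ref{lem:uniform}.

Conversely, for $X$ in $\Ecal_{W,\Gamma}$, form $\varinjlim_F X(F)$ along the inclusions $F^+ \subseteq F'^+$. If $x \in X(F)$ has level at most $n$, let $(h,y) \in M$ send it to $(h|_F,y\res n)x \in X(F')$, for any sufficiently large $F'$. This is independent of the choices. It defines an action because morphisms commute with truncation. The action is continuous because the result depends only on $h|_F$ and $y\res n$.

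The inclusions have retractions, so $X(F)$ embeds in the colimit, and its image is the image of $\varepsilon_F$. In the other direction, a continuous $M$-set $Y$ is the union of the $\varepsilon_FY$, and Lemma \ref{lem:uniform} shows that its action is the one just defined. So the two constructions are mutually inverse, up to natural isomorphism.
\end{proof}

\subsection{From monoids to solutions}

Now let $M$ be any topological monoid representing $\Ecal_{W,\Gamma}$, with a dense subset of size at most the infinite cardinal $\kappa$. Write $q : \Ecal_{W,\Gamma} \to \Set$ for the resulting forgetful functor.

Functors $\Kcal \to \Set$ give objects of $\Ecal_{W,\Gamma}$, on which $(h,y)$ acts as $h$ does. This assignment preserves finite limits and all colimits, so $q$ restricts to a point of $[\Kcal,\Set]$. By Diaconescu's theorem, there is a directed diagram $(K_j)$ in $\Kcal$ with $q(X) = \varinjlim_j X(K_j)$ for these functors $X$. Let $V$ be the functor of vertices, and put $B := q(V) = \varinjlim_j K_j$.

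\begin{lemma}
\label{lem:tree}
The set $B$ inherits the structure of a legal tree, and $|B| \leq \kappa$.
\end{lemma}
\begin{proof}
The object $V$ is a union of countably many supercompact subobjects, and $q$ sends each of them to a set of size at most $\kappa$. This bounds $|B|$.

The truncation maps pass to the colimit and make $B$ a rooted tree. The depths of the representatives of a vertex do not increase along the diagram. So the representatives eventually survive, and have a constant mark or none. This makes $B$ a marked tree. The weights of the representatives of a pair of forks are eventually non-decreasing, and we must show that they are bounded.

Let $\lambda \in B^4 = q(V^4)$ list the leaves of the two forks. Then $M\lambda = q(Z)$ for a supercompact subobject $Z \subseteq V^4$, which is generated by some tuple $\mu$ of vertices of a finite tree $K$. For large $j$, the representative $\lambda_j$ of $\lambda$ lies in $Z(K_j)$, so it is an image of $\mu$. On the other hand, let $Z_j$ be the subfunctor generated by $\lambda_j$. Then $q(Z_j)$ is an invariant set containing $\lambda$, so $Z \subseteq Z_j$, and $\mu$ is an image of $\lambda_j$. Hence $\mu$ and $\lambda_j$ have the same depths, and the weight of $\lambda_j$ is at most that of $\mu$.

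We give $B$ the eventual weights. Each finite subtree of $B$ is then isomorphic to a subtree of some $K_j$, so $B$ is legal by Lemma \ref{lem:legal}.
\end{proof}

For $a \in 2^\omega$, an \textbf{$a$-leaf} is a leaf whose mark is an initial segment of $a$.

\begin{lemma}
\label{lem:branch}
For each $a \in 2^\omega$, there is an infinite branch of $B$ each of whose vertices has $a$-leaves of unbounded depth among its descendants.
\end{lemma}
\begin{proof}
Let $Q_m := G_{\bullet,m}$, where $\bullet$ is the one-vertex tree, so that $Q_m(K) = \{y \in K^+ \mid y\res m = y\}$. Let $V_m \subseteq Q_m$ be the subfunctor of vertices. It is proper, so $q(Q_m)$ has an element outside $q(V_m)$. There is only one such element, because $Q_m \times Q_m$ is the union of the diagonal, $V_m \times Q_m$ and $Q_m \times V_m$. Calling it $\infty$, we have $q(Q_m) = B_m$. Truncation $Q_{m+1} \to Q_m$ pulls $V_m$ back to $V_{m+1}$, so it preserves $\infty$. Thus $M$ acts on $\hat{B}$, and the map $g \mapsto g\infty$ from $M$ to $\hat{B}$ is continuous.

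For $m \geq 1$, the vertices not marked $a\res m$ form a subfunctor of $V_m$. Let $X_m$ be the quotient of $Q_m$ collapsing this subfunctor to a point. Then $q(X_m)$ is the corresponding quotient of $B_m$, and we have an equivariant map
\[ \chi : \hat{B} \to \prod_{m \geq 1} q(X_m). \]

Suppose the lemma fails for $a$. Then for each infinite branch $y$, there is a $k$ such that no $a$-leaf is a descendant of $y\res k$. So $\chi$ is constant on the neighbourhood $\{y' \mid y'\res k = y\res k\}$ of $y$. The other points of $\hat{B}$ are isolated, so $\chi$ is locally constant. It follows that $M\chi(\infty)$ is a continuous $M$-set. It therefore corresponds to a supercompact object of $\Ecal_{W,\Gamma}$, which is covered by some $G_{K,n}$.

The projections give morphisms $G_{K,n} \to X_m$. None of them factors through the image of $V_m$, since their images under $q$ contain $\infty$. So each corresponds to the element $\infty \in X_m(K)$, which must then have level at most $n$. Take $m > n$. Let $K'$ be a path ending in a leaf $s$ marked $a\res m$; it has no forks, so it is legal. Let $h : K \to K'$ send every vertex to the root. Then $(h,s)\infty = s$ and $(h,s\res n)\infty = s\res n$ are distinct in $X_m(K')$, a contradiction.
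\end{proof}

We can now put the two directions together.

\begin{thm}
\label{thm:trees}
For every infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $(W,\Gamma)$ has a solution of size at most $\kappa$;
\item $\Ecal_{W,\Gamma}$ is represented by a topological monoid of weight at most $\kappa$;
\item $\Ecal_{W,\Gamma}$ is represented by a topological monoid of density at most $\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{prop:forward} gives ($1 \Rightarrow 2$), and ($2 \Rightarrow 3$) is immediate.

($3 \Rightarrow 1$) Choose witnesses $b,z,c$ for the legality of the tree $B$ of Lemma \ref{lem:tree}. Let $N$ consist of the $b_t$ such that $t$ is the top of forks of unbounded length. Then $|N| \leq \kappa$, and $N \times N \subseteq \Gamma$ by (L2). Given $a \in 2^\omega$, take a branch $y$ as in Lemma \ref{lem:branch} and put $t := y\res 1$. For each $k \geq 1$ there is a fork of $a$-leaves descending from $y\res k$. So $b_t \in N$. The meet of such a fork is $y\res k$ or a descendant of it, so (L1) and closure under initial segments give $(b_t\res k, a\res k, c[y\res k]) \in T_W$. Hence $(b_t,a) \in W$.
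\end{proof}

\section{The complexity of recognition}
\label{sec:complexity}

A countable principal site is a countable first-order structure, so it is coded by a point of Cantor space. The codes form an arithmetical set. Let $\mathsf{Pol}$ be the set of codes whose topos is represented by a Polish monoid, and $\mathsf{Mon}$ the set of codes whose topos is represented by some topological monoid.

Recall that a subset of $2^\omega$ is $\Sigma^2_1$ if it has the form $\{r \mid \exists X \subseteq 2^\omega \ \phi(r,X)\}$, where $\phi$ is a formula of second-order arithmetic with a predicate for $X$. We use lightface classes and computable reductions. The proofs relativize, giving the boldface statements for continuous reductions.

\begin{thm}
\label{thm:complexity}
The set $\mathsf{Pol}$ is $\Sigma^1_3$-complete. The set $\mathsf{Mon}$ is $\Sigma^2_1$-hard, and is not projective. Both lower bounds are witnessed by sites of coherent toposes which have exhaustive towers.
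\end{thm}
\begin{proof}
\emph{Upper bound.} In a principal site, $\ell(f) = \ell(g)$ if and only if $ft = gt$ for some $t \in \Tcal$. The image of $\ell(f)$ is contained in that of $\ell(g)$ if and only if $ft$ factors through $g$ for some $t \in \Tcal$. In the proof of Lemma \ref{lem:basis}, a span defines a morphism $S \to T$ exactly when its map to $S$ is epic and any two morphisms of the site identified by that map are also identified by its map to $T$. It follows that this basis, with its composition and its covers, is arithmetical in the code.

By Theorem \ref{thm:char}, the code lies in $\mathsf{Pol}$ if and only if
\begin{quote}
there is an exhaustive tower such that, for every set of nodes, either some branch avoids the set or some finite subset of it controls the tower.
\end{quote}
Towers, sets of nodes and branches are coded by reals. Everything else is arithmetical, by Lemma \ref{lem:control} and Remark \ref{rmk:arith}. So $\mathsf{Pol}$ is $\Sigma^1_3$.

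\emph{Lower bound for $\mathsf{Pol}$.} A $\Sigma^1_3$ set has the form $L = \{r \mid \exists b \ \forall a \ (r,b,a) \in A\}$, where $A \subseteq (2^\omega)^3$ is $\Sigma^1_1$. Regard each $a \in 2^\omega$ as coding a sequence $(a_m)_{m \in \omega}$ in $2^\omega$, and put
\[ W_r := \{(b,a) \mid \forall m \ (r,b,a_m) \in A\}, \qquad \Gamma := 2^\omega \times 2^\omega. \]
If $r \in L$, then $(W_r,\Gamma)$ has a one-element solution. If $r \notin L$ and $N = \{b_0,b_1,\dotsc\}$ is countable, choose $a_m$ with $(r,b_m,a_m) \notin A$. The real coding $(a_m)$ shows that $N$ is not a solution. By Theorems \ref{thm:trees} and \ref{thm:char}, we have $r \in L$ if and only if $\Ecal_{W_r,\Gamma}$ is represented by a Polish monoid. The normal form for $\Sigma^1_1$ sets gives $T_{W_r}$ computably from $r$, and Proposition \ref{prop:topos} then gives the site.

\emph{Lower bound for $\mathsf{Mon}$.} Let $L$ be $\Sigma^2_1$. Coding numbers as reals, we may regard second-order arithmetic with parameter $r$ as the first-order theory of a structure $R_r$ with universe $2^\omega$ and finitely many relations, each arithmetical in $r$. Replace the predicate $X$ by the fixed point set of a function, and introduce Skolem functions. This gives a universal sentence $\theta$ such that $r \in L$ if and only if $R_r$ can be expanded, by finitely many functions, to a model of $\theta$.

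Call $b \in 2^\omega$ a \emph{fragment} if it codes an enumeration of a set $D_b \subseteq 2^\omega$ together with operations on $D_b$ which, with the relations induced from $R_r$, satisfy $\theta$. Let $\Gamma_r$ consist of the pairs of fragments whose operations agree wherever both are defined. Let $W_r$ consist of the pairs $(b,a)$ such that $b$ is a fragment and every $a_m$ lies in $D_b$. Both sets are arithmetical in $r$, uniformly.

If the expansion exists, the codes of its countable substructures form a solution for $(W_r,\Gamma_r)$. Conversely, the fragments in a solution are pairwise compatible, and every finite tuple of reals lies in one of them. Their union is therefore an expansion of $R_r$, and it satisfies $\theta$ because $\theta$ is universal. Theorem \ref{thm:trees} and Proposition \ref{prop:topos} give the reduction. In particular, every projective set reduces continuously to $\mathsf{Mon}$. The projective hierarchy is strict, so $\mathsf{Mon}$ is not projective.
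\end{proof}

\begin{crly}
\label{crly:examples}
There are computable principal sites whose toposes are coherent and, respectively:
\begin{enumerate}
\item represented by a Polish monoid if and only if $0^\sharp$ exists;
\item represented by a Polish monoid if and only if there is a non-constructible real;
\item represented by a topological monoid, but by none of density less than $2^{\aleph_0}$.
\end{enumerate}
\end{crly}
\begin{proof}
The conditions in (1) and (2) are $\Sigma^1_3$ sentences \cite[\S\S 13--14]{Kan}, so we apply the first reduction at a computable $r$. For (3), apply Theorem \ref{thm:trees} with $W$ the diagonal and $\Gamma = 2^\omega \times 2^\omega$.
\end{proof}

Part (3) shows that the reduction to Polish monoids in Theorem \ref{thm:amalg} fails without amalgamation.

\section{Conclusion}
\label{sec:conclusion}

For countable sites, representability by a separable monoid is characterized by Theorem \ref{thm:char}, and Theorem \ref{thm:complexity} shows that the characterization has the least possible logical complexity. We end with three questions which we have not settled.

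\subsection{Monoids of arbitrary size}

For $\mathsf{Mon}$ we have proved only a lower bound. Whenever a topos considered in Sections \ref{sec:amalg} or \ref{sec:trees} is represented by a monoid, it is represented by one of weight at most $2^{\aleph_0}$. We do not know whether this holds for every topos with a countable site, nor whether $\mathsf{Mon}$ is itself $\Sigma^2_1$. The obstacle is the convergence argument of Proposition \ref{prop:tight}, which needs a countable tower.

\subsection{Finitely axiomatized theories}

The toposes $\Ecal_{W,\Gamma}$ classify countable coherent theories, but our presentations of them are infinite. How complex is the set of finitely axiomatized coherent theories which are classified by topological monoids?

\subsection{Morita equivalence without amalgamation}

By the proof of Theorem \ref{thm:char}, every separable monoid representing a topos with a countable site maps densely into the monoid of a tight tower. In the presence of amalgamation, one of these towers is canonical. It would be interesting to know whether, in general, some single Polish monoid can be attached to such a topos which represents it and determines it in the same way.

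\begin{thebibliography}{99}

\bibitem{AZ} G.~Ahlbrandt and M.~Ziegler. Quasi finitely axiomatizable totally categorical theories. \emph{Ann. Pure Appl. Logic} 30, 1986.

\bibitem{Ats} M.~Atsuji. Uniform continuity of continuous functions of metric spaces. \emph{Pacific J. Math.} 8, 1958.

\bibitem{Barr} M.~Barr. Representation of categories. \emph{J. Pure Appl. Algebra} 41, 1986.

\bibitem{BOP} L.~Barto, J.~Opr\v{s}al and M.~Pinsker. The wonderland of reflections. \emph{Israel J. Math.} 223, 2018.

\bibitem{TGT} O.~Caramello. Topological Galois theory. \emph{Adv. Math.} 291, 2016.

\bibitem{DLL} Z.~Di, L.~Li and L.~Liang. Continuous representations of topological monoids via reconstruction. arXiv:2611.16436, 2026.

\bibitem{GK} O.~Gabber and S.~Kelly. Points in algebraic geometry. \emph{J. Pure Appl. Algebra} 219, 2015.

\bibitem{GH} J.~Greb\'ik and M.~Hru\v{s}\'ak. No minimal tall Borel ideal in the Kat\v{e}tov order. \emph{Fund. Math.} 248, 2020.

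\bibitem{JR} U.~Jannsen and M.~Rovinsky. Smooth representations and sheaves. arXiv:0707.3914, 2007.

\bibitem{Ele} P.~T.~Johnstone. \emph{Sketches of an Elephant: A Topos Theory Compendium}. Oxford University Press, 2002.

\bibitem{Kan} A.~Kanamori. \emph{The Higher Infinite}, second edition. Springer, 2003.

\bibitem{Kub} W.~Kubi\'s. Fra\"iss\'e sequences: category-theoretic approach to universal homogeneous structures. \emph{Ann. Pure Appl. Logic} 165, 2014.

\bibitem{Li} L.~Li. Representations of categories of finite relational structures and associated endomorphism monoids. arXiv:2603.17371, 2026.

\bibitem{Mak} M.~Makkai. Full continuous embeddings of toposes. \emph{Trans. Amer. Math. Soc.} 269, 1982.

\bibitem{Mos} Y.~N.~Moschovakis. \emph{Descriptive Set Theory}, second edition. American Mathematical Society, 2009.

\bibitem{SGT} M.~Rogers. On supercompactly and compactly generated toposes. \emph{Theory Appl. Categ.} 37, 1017--1079, 2021.

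\bibitem{Thesis} M.~Rogers. \emph{Toposes of Monoid Actions}. PhD thesis, Universit\`a degli Studi dell'Insubria, 2021. arXiv:2112.10198.

\bibitem{TTMA} M.~Rogers. Toposes of topological monoid actions. \emph{Compositionality} 5(1), 2023. arXiv:2105.00772.

\bibitem{Ye} L.~Ye. Topological (semi-)Galois theory for local Heyting algebras. arXiv:2612.01438, 2026.

\end{thebibliography}

\end{document}
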